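# Improved Approximate Equilibria for Facility Location with Clients That Minimize Total Waiting Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the two-sided facility location game of Krogmann, Lenzner and Skopalik (2023), in which $k$ facilities choose vertices of a graph and clients then split their purchasing power to minimize their total waiting time. These authors computed $(3+\varepsilon)$-approximate subgame perfect equilibria and conjectured that the factor $2$ is attainable. We prove their conjecture in a stronger form: a $\bigl(2-\frac{1}{6\kappa+1}\bigr)$-approximate equilibrium can be computed in polynomial time, where $\kappa=\min\{k,\Delta+1\}$ and $\Delta$ is the largest number of clients attracted by one location. With $\kappa=k$, the guarantee extends to every client behavior that weakly favors less loaded facilities, and for this class the factor $2-\Theta(1/k)$ is optimal. On the negative side, we show that for every $\alpha<2/\sqrt3$, $\alpha$-approximate equilibria of the original game may fail to exist and their existence is NP-hard to decide. For two facilities, we prove that $2/\sqrt3$ is the exact threshold.

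## 1 Introduction

Where competing businesses settle is one of the oldest questions in game theory. In the models of Hotelling (1929) and Downs (1957), only the facilities make decisions, and each client goes to the closest one. But clients also care about queues. As observed by Kohlberg (1983), this makes the best choice of a client depend on the choices of all others. A facility looking for a location must then anticipate the outcome of a second game, played among the clients.

Krogmann, Lenzner and Skopalik (2023), henceforth KLS, proposed such a two-stage game on graphs, in which every client splits her purchasing power so as to minimize her total waiting time. Its client stage has a unique equilibrium, but the whole game need not have a subgame perfect equilibrium (SPE). This raises the question of how much stability can be guaranteed. KLS showed that there is always a placement in which no facility can gain more than a factor of $3$ by moving. They conjectured that their algorithm in fact achieves the factor $2$, and they asked for matching lower bounds. We address both questions.

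**Related Work.** Clients that split their demand equally among all nearby facilities were studied by Feldman, Fiat and Obraztsova (2016). On graphs, this behavior yields a market sharing or covering game (Goemans et al. 2006; Gairing 2009), which has pure equilibria by the potential argument of Rosenthal (1973). For Kohlberg's model on the line, Feldotto et al. (2019) investigate approximate equilibria.

Two-sided facility location on graphs was introduced by Krogmann et al. (2021). Their clients minimize the maximum waiting time, and SPE always exist. Krogmann et al. (2024) consider clients with unsplittable weights. They prove that SPE exist for equal weights, and that for general weights it is NP-complete to decide the existence of a $\phi$-approximate SPE, where $\phi$ is the golden ratio. The client stage of both models differs from the one studied here.

Our starting point is the work of KLS, whose factor $3+\varepsilon$ is, to our knowledge, the best previous guarantee for this game. From them we take the idea of using equal splitting as a proxy, the algorithm, and the equilibrium condition in Lemma 1. They also show that equilibria of the proxy can be off by a factor approaching $2$, and that deciding the existence of an exact SPE is NP-hard. They note that non-existence and hardness persist for a small unspecified factor. Their instance without an SPE has a $1.05$-approximate SPE.

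**Our Contribution.** Our main result (Theorem 5) is that every equilibrium of the proxy game is a $\bigl(2-\frac{2}{6\kappa+1}\bigr)$-approximate SPE, where $\kappa=\min\{k,\Delta+1\}$. This proves the conjecture of KLS. The slack below $2$ absorbs the error of approximate best response dynamics, so a factor strictly below $2$ is reached in polynomial time (Theorem 6). On graphs of bounded in-degree, the factor is bounded away from $2$ for any number of facilities. The main new step is to bound the total load of *all* facilities that are at least as loaded as the deviating one.

This analysis is tight in two senses. Equilibria of the proxy can be off by a factor of $2-O(1/\kappa)$ (Theorem 4). Moreover, for $\kappa=k$ our proof uses only that clients weakly favor less loaded facilities, and under this assumption alone no method can beat $2-O(1/k)$ (Theorem 7).

For waiting-time-minimizing clients, we prove non-existence and NP-hardness for every factor below $2/\sqrt3\approx1.155$ (Theorems 1 and 2). For two facilities we give a matching existence result (Theorem 3). For $k\ge3$, the exact threshold remains open.

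## 2 Model and Preliminaries

An instance consists of a number $k$ of *facilities* and a directed *host graph* $H=(V,E,w)$ with nonnegative rational vertex weights. Each vertex $i$ is a *client* of weight $w_i$ and also a possible location. For $X\subseteq V$, let $w(X)=\sum_{i\in X}w_i$. A location $z$ attracts the clients
$$A(z)=\{z\}\cup\{i\mid(i,z)\in E\}.$$
We write $W(z)=w(A(z))$ and $\Delta=\max_z|A(z)|$.

A *profile* $\mathbf s=(s_1,\dots,s_k)\in V^k$ gives the location of each facility. Several facilities may share a vertex. The facilities *in range* of client $i$ are $N_{\mathbf s}(i)=\{j\mid i\in A(s_j)\}$, and their number is $n_i(\mathbf s)$.

A *client behavior* specifies, for every profile $\mathbf s$, the weight $x_{ij}(\mathbf s)\ge0$ that client $i$ gives to facility $j$. This weight is zero for $j\notin N_{\mathbf s}(i)$, and $\sum_jx_{ij}(\mathbf s)=w_i$ whenever $N_{\mathbf s}(i)\neq\emptyset$. Facility $j$ wants to maximize her *load* $\ell_j(\mathbf s)=\sum_ix_{ij}(\mathbf s)$. We omit $\mathbf s$ when it is clear from the context.

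Two versions of this two-sided facility location game (2-FLG) are of particular interest.

- In the **Min-2-FLG**, client $i$ has cost $\sum_jx_{ij}\ell_j$, and the clients play a Nash equilibrium for each profile. This *client equilibrium* exists and is unique (KLS, Theorem 1 and Appendix A).
- In the **Uniform-2-FLG**, each client splits her weight equally among the facilities in range. We denote the resulting *uniform loads* by
$$U_j(\mathbf s)=\sum_{i\in A(s_j)}\frac{w_i}{n_i(\mathbf s)}.$$

Given a client behavior and $\alpha\ge1$, a profile $\mathbf s$ is an *$\alpha$-approximate SPE*, or *$\alpha$-SPE*, if
$$\ell_j(z,s_{-j})\le\alpha\,\ell_j(\mathbf s)\qquad\text{for all facilities }j\text{ and all }z\in V.$$
An SPE is a $1$-SPE. Throughout, $a^+=\max\{a,0\}$ and $\rho=2/\sqrt3$.

## 3 Client Equilibria

We begin with the first-order condition of a client.

**Lemma 1** (KLS, Lemma 1). *In the Min-2-FLG, if $p,q\in N_{\mathbf s}(i)$ and $x_{ip}>0$, then $\ell_p+x_{ip}\le\ell_q+x_{iq}$.*

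Indeed, the two sides are the marginal costs of client $i$ at $p$ and at $q$. It follows that, for all $p,q\in N_{\mathbf s}(i)$,
$$x_{ip}\le x_{iq}+(\ell_q-\ell_p)^+.\tag{1}$$
Much of our analysis needs only the following consequence of (1).

**Definition 1.** A client behavior is *monotone* if, for every profile $\mathbf s$, every client $i$ and all $p,q\in N_{\mathbf s}(i)$, the inequality $\ell_p>\ell_q$ implies $x_{ip}\le x_{iq}$.

Client equilibria are monotone also when client $i$ has cost $\sum_jx_{ij}c_i(\ell_j)$ for her own strictly increasing, convex and differentiable function $c_i$. To see this, suppose that $\ell_p>\ell_q$ and $x_{ip}>x_{iq}$. Then the marginal cost $c_i(\ell_p)+x_{ip}c_i'(\ell_p)$ exceeds the one at $q$, and the client gains by shifting weight from $p$ to $q$.

KLS (Lemma 3) compare the highest and the lowest load with the corresponding uniform loads. We need this comparison for sets of facilities.

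**Lemma 2.** *Consider a monotone client behavior and a profile. Let $T$ be a set of facilities such that every facility in $T$ has a strictly larger load than every facility outside $T$. Then*
$$\sum_{j\in T}\ell_j\le\sum_{j\in T}U_j\qquad\text{and}\qquad\sum_{j\notin T}\ell_j\ge\sum_{j\notin T}U_j.$$

*Proof.* Let client $i$ have $n_i\geq 1$ facilities in range, $t_i$ of them in $T$. By monotonicity, these $t_i$ facilities receive her $t_i$ smallest shares, and hence at most $t_iw_i/n_i$ in total. Summing over the clients gives the first inequality. The second follows because $\sum_j\ell_j=\sum_jU_j$. ∎

For two facilities, the client equilibrium of the Min-2-FLG has an explicit description. Let $u(y,z)$ be the load of a facility on $y$ when the only other facility is on $z$.

**Lemma 3.** *Let $W(y)\ge W(z)$, $O=A(y)\cap A(z)$ and $\delta=u(y,z)-u(z,y)$. Then $\delta\ge0$, and*
$$W(y)-W(z)=\delta+\sum_{i\in O}\min\{w_i,\delta\},\tag{2}$$
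$$W(z)-u(z,y)=\frac12\sum_{i\in O}(w_i-\delta)^+.\tag{3}$$
*In particular, $u(z,z)=W(z)/2$, and $u$ depends continuously on the weights.*

*Proof.* First assume only that $\delta\ge0$. Let client $i\in O$ give $\xi_i$ to the facility on $y$. By Lemma 1, $\xi_i>0$ implies $\delta+2\xi_i\le w_i$, and $\xi_i<w_i$ implies $\delta+2\xi_i\ge w_i$. Hence $\xi_i=(w_i-\delta)^+/2$, which gives (3). Subtracting (3) from $W(y)-u(y,z)=\sum_{i\in O}(w_i-\xi_i)$ gives (2).

If $\delta<0$, the same argument with $y$ and $z$ exchanged yields $W(z)>W(y)$, a contradiction. Finally, the right-hand side of (2) is continuous in $\delta$ and the weights, and it increases in $\delta$ with slope at least $1$. So (2) determines $\delta$ as a continuous function of the weights. ∎

## 4 Subgame Perfect Equilibria

This section concerns the Min-2-FLG. Our negative results rest on one gadget.

**Lemma 4.** *For every $\alpha\in[1,\rho)$, there is a host graph $H^*$ with a vertex $a_3$ such that:*

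1. *The total weight is less than $2.3$. The vertex $a_3$ maximizes $W$, we have $W(a_3)>1.7$, and $u(z,a_3)<1$ for all $z$.*
2. *If $H^*$ holds at most one facility, then an additional facility can obtain a load of more than $\alpha\sqrt3/2$.*
3. *If $H^*$ holds exactly two facilities, then one of them can improve by a factor of more than $\alpha$.*

*Proof.* Choose $d\ge3$ so large that $\eta=\frac{\sqrt3-1}{2(d+1)}$ satisfies $\alpha<\rho(1-\eta)$. We first use the following real weights.

| vertex | weight | edges to |
|---|---|---|
| $a_1$ | $2-\sqrt3$ | none |
| $a_2$ | $\sqrt3/2$ | $a_3$ |
| $a_3$ | $1-\sqrt3/2$ | none |
| $y_0$ | $\sqrt3/6$ | $a_2$ |
| $y_1,\dots,y_d$ | $(\sqrt3-1)/d$ each | $a_1$ and $a_3$ |

The total weight is $2+\sqrt3/6<2.3$. We have $W(a_1)=1$, $W(a_2)=\rho$, $W(a_3)=\sqrt3$ and $W(y_i)<0.3$ for all $i$.

The locations $a_1$ and $a_2$ share no client. Equation (2) gives $\delta=\sqrt3/6$ for the pair $a_3,a_2$ and $\delta=2\eta$ for the pair $a_3,a_1$. With (3), we obtain the following loads and moves.

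| profile | loads | move | factor |
|---|---|---|---|
| $(a_1,a_2)$ | $1,\ \rho$ | $a_1\to a_3$ | $\rho$ |
| $(a_2,a_3)$ | $\sqrt3/2,\ \rho$ | $a_2\to a_1$ | $\rho(1-\eta)$ |
| $(a_3,a_1)$ | $1+\eta,\ 1-\eta$ | $a_3\to a_2$ | $\rho/(1+\eta)$ |

Property 1 follows. Against each of $a_1,a_2,a_3$, the table contains a reply with load at least $1-\eta$, and $1-\eta>\alpha\sqrt3/2$. Against $y_i$, or alone, a facility on $a_3$ has load more than $1$. This proves Property 2.

All three factors in the table exceed $\alpha$. In every other placement of two facilities, they share a vertex or one of them is on some $y_i$. Then one facility has load at most $\sqrt3/2$, and Property 2 applies to her. This proves Property 3.

We have used finitely many strict inequalities. By the continuity in Lemma 3, they remain true for sufficiently close rational weights. ∎

**Theorem 1.** *For every $k\ge2$ and every $\alpha\in[1,\rho)$, there is an instance of the Min-2-FLG with $k$ facilities and no $\alpha$-SPE.*

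*Proof.* Add $k-2$ isolated vertices of weight $3/2$ to $H^*$. If $H^*$ holds exactly two facilities, Property 3 applies. If it holds at least three, then one of them has load less than $0.77$ and can move to an empty isolated vertex. If it holds at most one, then two facilities share an isolated vertex. They have load at most $3/4<\sqrt3/2$, and Property 2 applies. ∎

The next reduction uses many copies of the gadget, as in the hardness proof of KLS.

**Theorem 2.** *For every fixed $\alpha\in[1,\rho)$, it is NP-hard to distinguish instances of the Min-2-FLG that have an SPE from instances that have no $\alpha$-SPE.*

*Proof.* We reduce from Exact Cover by 3-Sets, which is NP-complete (Garey and Johnson 1979). Given a family of triples over $3q$ elements, it asks whether $q$ of the triples are pairwise disjoint. Create a vertex of weight $1/3$ for each element and a vertex of weight $0$ for each triple, with an edge from each element to every triple containing it. Add $q$ disjoint copies of $H^*$, and let $k=2q$.

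If an exact cover exists, place one facility on each of its triples and one on each copy of $a_3$. Facilities on triples have load $1$, and the others have load more than $1.7$. No location outside the gadgets yields more than $1$. By Property 1, entering an occupied gadget yields less than $1$, and moving within one's own gadget does not help. So this profile is an SPE.

Now suppose that there is an $\alpha$-SPE but no exact cover. By Property 3, no gadget holds exactly two facilities. If some gadget holds at least three, then one of these has load less than $0.77<\sqrt3/2$. Since $k=2q$, another gadget holds at most one facility, and Property 2 gives a contradiction.

Hence every gadget holds at most one facility, and at least $q$ facilities are outside the gadgets. Either one of these is on an element, or two of them are on intersecting triples and have joint load at most $5/3$. In both cases, some facility has load at most $5/6<\sqrt3/2$, which again contradicts Property 2. ∎

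For two facilities, Theorem 1 cannot be improved.

**Theorem 3.** *Every instance of the Min-2-FLG with two facilities has a $\rho$-SPE.*

*Proof.* Suppose that some instance has none. For every location $z$, fix a best response $b(z)$ and let $\beta(z)=u(b(z),z)$. Since neither $(z,z)$ nor $(z,b(z))$ is a $\rho$-SPE,
$$W(z)<\sqrt3\,\beta(z)\qquad\text{and}\qquad\beta(b(z))>\rho\,u(z,b(z)).\tag{4}$$

Call $z$ a *peak* if $W(b(z))\le W(z)$. A location that maximizes $W$ is a peak. Let $z_0$ be a peak that maximizes
$$P(z)=\beta(z)+W(z)/5,$$
and scale the weights so that $\beta(z_0)=1$. Define
$$z_{t+1}=b(z_t),\qquad W_t=W(z_t),\qquad\beta_t=\beta(z_t),\qquad h_t=u(z_t,z_{t+1}).$$
Since $W$ strictly increases after every non-peak, there is a smallest $\tau\ge1$ such that $z_\tau$ is a peak. We derive the contradiction $P(z_\tau)>P(z_0)$.

By Lemma 3 and (4),
$$1\le h_0\le W_0<\sqrt3,\qquad W_1\ge1,\qquad\beta_1>\rho h_0\ge\rho,\qquad P(z_0)<1+\sqrt3/5.$$
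For $1\le t<\tau$, we have $W_{t+1}>W_t$ and therefore $\delta_t:=\beta_t-h_t>0$. Call step $t$ *lossless* if $h_t=W_t$, and *lossy* otherwise. In a lossy step, (3) shows that some shared client has weight more than $\delta_t$. Then (2) yields
$$W_{t+1}\ge W_t+2(\beta_t-h_t).\tag{5}$$

*Claim: if $\tau\ge2$, then $h_1>(\rho+W_0)/3$.*

As $(\rho+W_0)/3<1$, we may assume that $h_1<1$. Then $\delta_1>h_0-1=:\delta_0\ge0$. Let $O_0$ and $O_1$ be the sets of clients that $z_1$ shares with $z_0$ and with $z_2$, respectively. By (3),
$$2(W_1-1)=\sum_{i\in O_0}(w_i-\delta_0)^+,\qquad2(W_1-h_1)=\sum_{i\in O_1}(w_i-\delta_1)^+.$$
Subtracting gives
$$0<2(1-h_1)\le\sum_{i\in O_1\setminus O_0}(w_i-\delta_1)^+\le w(O_1\setminus O_0)-\delta_1,$$
where the last step uses that some summand is positive. The loads in $(z_0,z_1)$ add up to $h_0+1=W_0+W_1-w(O_0)$. Hence
$$w(O_1\setminus O_0)\le W_1-w(O_0)=h_0+1-W_0.$$
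Substituting this and $\delta_1=\beta_1-h_1$, we get
$$3h_1\ge1+W_0+\beta_1-h_0>1+W_0+(\rho-1)h_0\ge W_0+\rho,$$
which proves the claim. We now distinguish three cases.

*Case 1: $\tau=1$, or $\tau=2$ and step 1 is lossless.* Here $\beta_\tau>\rho$ and $W_\tau\ge1$. So $P(z_\tau)>\rho+1/5>1+\sqrt3/5$.

*Case 2: $\tau=2$ and step 1 is lossy.* By (4) and (5), we have $\beta_2>\rho h_1$ and $W_2>1+2\rho-2h_1$. Using the claim and $W_0\ge1$,
$$P(z_2)>\frac{1+2\rho}5+\Bigl(\rho-\frac25\Bigr)\frac{\rho+W_0}3>0.95+\frac{W_0}4\ge1+\frac{W_0}5=P(z_0).$$

*Case 3: $\tau\ge3$.* Let $Q_t=W_t+\sqrt3\beta_t$. We show that $Q_t>2\sqrt3$ for $3\le t\le\tau$. Note that $W_t\ge W_2\ge\beta_1>\rho$ for $2\le t\le\tau$.

If a step $t\ge2$ is lossless, then $\beta_{t+1}>\rho^2$, and so $Q_{t+1}>\rho+\sqrt3\rho^2=2\sqrt3$.

If step $t$ is lossy, then (5) and the bound $2h_t<\sqrt3\beta_{t+1}$ from (4) give
$$Q_{t+1}>W_t+2\beta_t\ge Q_t.$$
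By induction, it remains to check that $W_2+2\beta_2>2\sqrt3$. If step 1 is lossless, then $W_2+2\beta_2>3\rho=2\sqrt3$. If it is lossy, then the claim gives $h_1>2/3$, and
$$W_2+2\beta_2>1+2\rho+2(\rho-1)h_1>3.5>2\sqrt3.$$

Thus $Q_\tau>2\sqrt3$, and the first inequality in (4) implies $\beta_\tau>1$. If $W_\tau\ge\sqrt3$, then $P(z_\tau)>1+\sqrt3/5$ is immediate. Otherwise, $\beta_\tau>2-W_\tau/\sqrt3$ gives
$$P(z_\tau)>2-W_\tau\Bigl(\frac1{\sqrt3}-\frac15\Bigr)>1+\frac{\sqrt3}5.$$
In all cases, $P(z_\tau)>P(z_0)$. ∎

## 5 Approximation of SPE

We now allow any number of facilities and use the Uniform-2-FLG as a proxy. We first show what can be expected from this approach. The following instance sharpens Example 1 of KLS and relies on the same effect: a newcomer can take many small clients away from heavily loaded rivals.

**Example 1.** Let $k\ge2$ and $d\ge1$. The host graph has an isolated vertex $z$ of weight $1+1/k$, a vertex $v$ of weight $1$, and vertices $r_1,\dots,r_{k-1}$ of weight $2$. It also has $d$ *small* vertices of weight $1/d$, each with edges to $v$ and to all $r_j$. Thus $\Delta=d+1$.

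**Theorem 4.** *In Example 1, the profile $(z,r_1,\dots,r_{k-1})$ is an SPE of the Uniform-2-FLG. In the Min-2-FLG, the facility on $z$ can improve by a factor of at least $\frac{k}{k+1}\bigl(2-\frac1d\bigr)$.*

*Proof.* Under uniform splitting, the facility on $z$ has load $1+1/k$. She obtains the same on $v$ or on any $r_j$, and at most $1$ on a small vertex. Every other facility has load more than $2$ and obtains at most $2$ elsewhere.

In the Min-2-FLG, let the facility on $z$ move to $v$. If she receives all the weight of the small clients, her load is $2$. Otherwise, some small client gives weight to a rival. This rival has load at least $2$, so Lemma 1 shows that the load on $v$ is at least $2-1/d$. ∎

We turn to the upper bound. For the next three lemmas, fix $\gamma\ge1$ and a $\gamma$-SPE $\mathbf s$ of the Uniform-2-FLG. Let facility $p$ move to a location $v$, resulting in the profile $\mathbf s'$. The symbols $n_i,x_{ij},U_j,\ell_j$ refer to $\mathbf s$, and their primed versions refer to $\mathbf s'$. Let
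$$m=\min_jU_j.$$
We first bound the load of $p$ before the move.

**Lemma 5.** *The inequality*
$$\kappa\,\ell_p\ge(\kappa-1)m+U_p$$
*holds with $\kappa=k$ for every monotone client behavior. In the Min-2-FLG, it also holds with $\kappa=\Delta+1$.*

*Proof.* Let $D=\{j\mid\ell_j\le\ell_p\}$. Lemma 2, applied to the complement of $D$, gives
$$|D|\,\ell_p\ge\sum_{j\in D}\ell_j\ge\sum_{j\in D}U_j\ge(|D|-1)m+U_p.$$
Hence $\ell_p\ge m+(U_p-m)/|D|\ge m+(U_p-m)/k$, which is the first statement. Since $p$ was arbitrary, every facility has load at least $m$.

In the Min-2-FLG, inequality (1) now yields $x_{ij}\le x_{ip}+\ell_p-m$ for all $i\in A(s_p)$ and $j\in N_{\mathbf s}(i)$. Averaging over $j$ gives $w_i/n_i\le x_{ip}+\ell_p-m$. Summing over the at most $\Delta$ clients in $A(s_p)$ gives $U_p\le\ell_p+\Delta(\ell_p-m)$, which is the second statement. ∎

The next lemma is the core of the argument and involves only uniform loads. A single rival may profit considerably from the departure of $p$. However, the total excess of the rivals over $2\gamma m$ can be charged to the location that $p$ has left.

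**Lemma 6.** *Every set $T$ of $t$ facilities with $p\in T$ satisfies*
$$\sum_{j\in T}U'_j\le2\gamma(t-1)m+\gamma\min\Bigl\{2m,\ \frac53U_p\Bigr\}.$$

*Proof.* For a location $z$, let
$$G(z)=\sum_{i\in A(z)}\frac{w_i}{n_i+1}.$$
A facility with uniform load $m$ obtains at least $G(z)$ by choosing $z$. Therefore
$$G(z)\le\gamma m\qquad\text{for all }z\in V.\tag{6}$$

Let $B=\{i\in A(s_p)\setminus A(v)\mid n_i=2\}$. Consider a facility $j\ne p$ and a client $i\in A(s_j)$.

- Suppose that $i\notin B$. Then either $n_i'\ge n_i\ge1$, or $n_i'=n_i-1$ and $n_i\ge3$. In both cases, $w_i/n_i'\le2w_i/(n_i+1)$.
- Suppose that $i\in B$. Then $w_i/n_i'=w_i=2w_i/(n_i+1)+w_i/3$.

Each client in $B$ has exactly one facility other than $p$ in range. So (6) gives
$$\sum_{j\in T\setminus\{p\}}U_j'\le2\sum_{j\in T\setminus\{p\}}G(s_j)+\frac{w(B)}3\le2\gamma(t-1)m+\frac{w(B)}3.$$

It remains to bound $U_p'+w(B)/3$ in two ways. First, $U_p'\le\gamma U_p$ and $w(B)/2\le U_p$. Hence $U'_p+w(B)/3\le\frac53\gamma U_p$.

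Second, the sets $A(v)\cap A(s_p)$ and $B$ are disjoint subsets of $A(s_p)$. For $i\in A(v)\cap A(s_p)$, we have $w_i/n_i\le2w_i/(n_i+1)$. For $i\in B$, we have $w_i/3=w_i/(n_i+1)$. Thus
$$U_p'+\frac{w(B)}3=\sum_{i\in A(v)\setminus A(s_p)}\frac{w_i}{n_i+1}+\sum_{i\in A(v)\cap A(s_p)}\frac{w_i}{n_i}+\sum_{i\in B}\frac{w_i}{n_i+1}\le G(v)+G(s_p).$$
By (6), this is at most $2\gamma m$. ∎

We can now bound the load of $p$ after the move.

**Lemma 7.** *For every monotone client behavior, $\ell_p'\le2\gamma m$, and the inequality*
$$\kappa\,\ell_p'\le2\gamma(\kappa-1)m+\frac53\gamma U_p$$
*holds with $\kappa=k$. In the Min-2-FLG, it also holds with $\kappa=\Delta+1$.*

*Proof.* Let $T=\{j\mid\ell_j'\ge\ell_p'\}$ and $t=|T|$. By Lemmas 2 and 6,
$$t\,\ell_p'\le\sum_{j\in T}\ell'_j\le2\gamma(t-1)m+\gamma\min\Bigl\{2m,\ \frac53U_p\Bigr\}.$$
The first term of the minimum gives $\ell_p'\le2\gamma m$. Taking the second term and adding $(k-t)\ell_p'\le2\gamma(k-t)m$ gives the statement for $\kappa=k$.

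For the Min-2-FLG, let $\theta=2\gamma m$ and $\eta=\theta-\ell_p'\ge0$. This time, choose
$$T=\{p\}\cup\{j\mid\ell_j'>\theta\}.$$
Consider a client $i$ with $n_i'\geq 1$ facilities in range, $t_i$ of them in $T$. If $i\notin A(v)$, then $\sum_{j\in T}x_{ij}'\le t_iw_i/n_i'$, as in Lemma 2.

If $i\in A(v)$, then (1) shows that every $q\in N_{\mathbf s'}(i)\setminus T$ satisfies $x'_{iq}\ge x'_{ip}-\eta$, and also $x'_{iq}\ge x'_{ij}$ for all $j\in T\setminus\{p\}$. So after subtracting $\eta$ from $x'_{ip}$, the $t_i$ shares belonging to $T$ are again the smallest ones. This gives
$$\sum_{j\in T}x_{ij}'-\eta\le\frac{t_i(w_i-\eta)}{n_i'}\le\frac{t_iw_i}{n_i'}.$$
Summing over all clients and applying Lemma 6, we obtain
$$\ell_p'+(|T|-1)\theta\le\sum_{j\in T}\ell_j'\le\sum_{j\in T}U_j'+\Delta\eta\le(|T|-1)\theta+\frac53\gamma U_p+\Delta(\theta-\ell_p').$$
Rearranging gives the statement for $\kappa=\Delta+1$. ∎

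Together, these lemmas yield our main result.

**Theorem 5.** *Let $\kappa=\min\{k,\Delta+1\}$. Every $\gamma$-SPE of the Uniform-2-FLG is a $\gamma\bigl(2-\frac2{6\kappa+1}\bigr)$-SPE of the Min-2-FLG. With $\kappa=k$, the same holds for every monotone client behavior.*

*Proof.* Consider any move of any facility $p$. Lemmas 7 and 5 give
$$\kappa\,\ell_p'\le2\gamma\bigl((\kappa-1)m+U_p\bigr)-\frac{\gamma U_p}3\le2\gamma\kappa\,\ell_p-\frac{\gamma U_p}3.$$
Lemma 7 also gives $\gamma U_p\ge\gamma m\ge\ell_p'/2$. Hence $(\kappa+\frac16)\,\ell_p'\le2\gamma\kappa\,\ell_p$, that is,
$$\ell_p'\le\gamma\cdot\frac{12\kappa}{6\kappa+1}\cdot\ell_p.\qquad∎$$

By Theorem 4, the term subtracted from $2$ has the correct order of magnitude for all $k\ge2$ and $\Delta\ge2$.

Computing an exact SPE of the Uniform-2-FLG is PLS-complete (KLS, Theorem 9). We therefore use their approximate best response dynamics, with an accuracy that depends on $\kappa$.

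> **Algorithm 1.**
> 1. Set $\gamma=1+\frac1{12\kappa}$ and choose an arbitrary profile $\mathbf s$.
> 2. While some facility $j$ satisfies $\max_zU_j(z,s_{-j})>\gamma\,U_j(\mathbf s)$, move $j$ to a maximizing location.
> 3. Return $\mathbf s$.

**Theorem 6.** *Let $\kappa=\min\{k,\Delta+1\}$. The Min-2-FLG always has a $\bigl(2-\frac2{6\kappa+1}\bigr)$-SPE. Algorithm 1 computes a $\bigl(2-\frac1{6\kappa+1}\bigr)$-SPE with $O(k^2\kappa)$ moves, and hence in time polynomial in $k$ and the size of $H$. With $\kappa=k$, both statements hold for every monotone client behavior.*

*Proof.* Rosenthal's potential
$$\Phi(\mathbf s)=\sum_{i\in V}\sum_{r=1}^{n_i(\mathbf s)}\frac{w_i}r$$
changes with every move by exactly the change in the mover's uniform load. So a maximizer of $\Phi$ is an SPE of the Uniform-2-FLG, and Theorem 5 gives the existence statement.

Let $W^*=\max_zW(z)$. If $W^*=0$, the algorithm makes no move, so assume $W^*>0$. We have $0\le\Phi\le kW^*$. A best response yields a uniform load of at least $W^*/k$. Each move thus increases $\Phi$ by at least $(1-1/\gamma)W^*/k$, and there are at most $(12\kappa+1)k^2$ moves. Each move is found by evaluating $k|V|$ uniform loads.

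The output is a $\gamma$-SPE of the Uniform-2-FLG. By Theorem 5, its approximation factor is at most
$$\frac{12\kappa+1}{12\kappa}\cdot\frac{12\kappa}{6\kappa+1}=2-\frac1{6\kappa+1}.\qquad∎$$

Theorem 4 limits only the proxy. For the class of monotone behaviors, we can show that no other choice of profile does substantially better.

**Theorem 7.** *Let $k=3t+2$ with $t\ge2$. There are a host graph and a monotone client behavior that admit no $\alpha$-SPE with $k$ facilities for any $\alpha<2-\frac{12}{k+7}$.*

*Proof.* The graph consists of three groups, indexed modulo $3$. Group $g$ has $t$ *bases* and one *hub* $c_g$, with an edge from the hub to each base of the group. All vertices have weight $2$.

Clients split their weight equally, with one exception. Suppose that all bases are occupied, that groups $g$ and $g+1$ hold $t+1$ facilities each, and that $c_{g+1}$ is occupied. Then client $c_{g+1}$ gives all her weight to the facility on $c_{g+1}$. In this situation, all facilities in her range have load exactly $2$. So the behavior is monotone.

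Consider any profile. Some group holds at least $t+1$ facilities and has a hub that splits equally. Indeed, if the exception applies, we take group $g$, and otherwise we take a group with the most facilities. In this group, some facility $p$ is on the hub or shares a base. Her load is at most $1+\frac2{t+1}$.

If some base is empty, $p$ obtains at least $2$ by moving there. Otherwise, all bases remain occupied without $p$, and exactly one group $g'$ holds $t+1$ of the other facilities. By moving to $c_{g'+1}$, facility $p$ triggers the exception and obtains $2$. In both cases, she improves by a factor of at least
$$\frac{2(t+1)}{t+3}=2-\frac{12}{k+7}.\qquad∎$$

## 6 Conclusion

We have lowered the approximation guarantee for the Min-2-FLG from $3+\varepsilon$ to $2-\Omega(1/\min\{k,\Delta\})$, which settles the conjecture of KLS. For two facilities the best possible factor is exactly $2/\sqrt3$, and for monotone client behaviors in general it is $2-\Theta(1/k)$.

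For the Min-2-FLG with $k\ge3$, a gap remains between $2/\sqrt3$ and our upper bound. In particular, we have not obtained a constant below $2$ when both $k$ and $\Delta$ are unbounded. By Theorems 4 and 7, such a result would have to go beyond arbitrary equilibria of the Uniform-2-FLG, and it would have to use more about the clients than monotonicity.
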